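\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{LEMMA}[section]
\newtheorem{Theorem}[Lemma]{THEOREM}
\newtheorem{Corollary}[Lemma]{COROLLARY}

\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\two}{\mathbf{2}}

\title{Varieties of Regular Pseudocomplemented de Morgan Algebras:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_n$ and $\K_n$ be the varieties of regular pseudocomplemented de Morgan
and Kleene algebras of range $n$. Adams, Sankappanavar and Vaz de Carvalho
proved that $\M_1$ is locally finite while $\K_2$ is not, that the subvarieties
of $\K_1$ form an $\omega+1$ chain, and that each of $\M_1$ and $\K_2$ has
$2^\omega$ subvarieties. They also described the lattice of subvarieties of
$\M_1$. We give a short proof of all these results without Priestley duality.
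The structure of a simple algebra of range $1$ is read off from one inequality
in its Boolean algebra of pseudocomplements.
\end{abstract}

\section{Introduction}\label{SA}

By a \emph{pseudocomplemented de Morgan algebra}, or \emph{$pm$-algebra}, we
mean a bounded distributive lattice with two further operations: an
order-reversing involution $'$, and an operation $^*$ for which $x^*$ is the
largest element disjoint from $x$. It is a \emph{Kleene} algebra if it
satisfies $x\wedge x'\leq y\vee y'$. Writing $x^+=x^{\prime*\prime}$, we call
it \emph{regular} if it satisfies
\[ x\wedge x^+\leq y\vee y^*. \]
The study of $pm$-algebras goes back to Romanowska \cite{Ro81}. That the last
inequality expresses congruence regularity follows from work of Varlet
\cite{Va72}, Katri\v{n}\'ak \cite{Ka73} and Sankappanavar \cite{Sa86}.

Define unary terms by
\[ d_0(x)=x\wedge x^{\prime*},\qquad d_{n+1}(x)=d_n(x)^{\prime*}. \]
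A $pm$-algebra has \emph{range $n$} if it satisfies $d_n(x)\approx d_{n+1}(x)$.
The regular $pm$-algebras of range $n$ form a variety $\M_n$, and the Kleene
algebras among them form a variety $\K_n$. Both increase with $n$. We write
$L_V(\mathbf V)$ for the lattice of subvarieties of $\mathbf V$.

Range $0$ was settled by Sankappanavar \cite{Sa87}, who asked about higher
ranges. In response, Adams, Sankappanavar and Vaz de Carvalho
\cite[Theorems 1.1--1.3]{ASV} obtained the following three theorems.

\begin{Theorem}\label{A1}
{\rm (1)} $L_V(\K_0)$ is a $3$-element chain.

{\rm (2)} $L_V(\K_1)$ is a chain of type $\omega+1$.

{\rm (3)} $|L_V(\K_2)|=2^\omega$.
\end{Theorem}

\begin{Theorem}\label{A2}
{\rm (1)} $L_V(\M_0)\cong\mathbf 1\oplus(\two\times\two)$.

{\rm (2)} $|L_V(\M_1)|=2^\omega$.
\end{Theorem}

\begin{Theorem}\label{A3}
{\rm (1)} $\M_1$, and hence $\K_1$, is locally finite.

{\rm (2)} For $n\geq2$, the free algebras on one generator in $\K_n$ and in
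$\M_n$ are infinite. In particular, these varieties are not locally finite.
\end{Theorem}

Our purpose is to give a simpler proof of these theorems, and of the
description of $L_V(\M_1)$ that accompanies them in \cite{ASV}.

The proof in \cite{ASV}, the only earlier one known to us, uses Priestley
duality. It translates range into a distance condition on the dual space, shows
that order components are closed, and classifies the components that occur in
range $1$. We neither use nor reprove those results on dual spaces. Instead we
consider the order-reversing operation $z^\sharp=z^{*\prime*}$ on the Boolean
algebra of pseudocomplements. In a simple algebra of range $1$ it satisfies
$z^\sharp\leq z$ for all $z\neq0$, and so it vanishes on every non-zero element
that is not an atom. Local finiteness follows at once, and the embeddings
between finite simple algebras are found by counting the blocks of a partition.
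This removes the case analysis of \cite[Theorem 4.10]{ASV} and the exchange
argument of \cite[Lemma 5.5]{ASV}. A characteristic identity makes the second
local finiteness proof, \cite[Lemma 6.3]{ASV}, unnecessary.

Several ingredients are borrowed. The examples are essentially those of
\cite{ASV} in other coordinates, and the idea of bounding a subalgebra by a
finite field of sets is also used there. Our algebras of pairs are a form of
Kalman's construction \cite{Ka58}, and the pairs themselves are the preconcepts
of formal concept analysis (see Wille \cite{Wi04}). Related representations are
Katri\v{n}\'ak's construction of regular double $p$-algebras \cite{Ka74} and the
rough set representation of regular pseudocomplemented Kleene algebras by
J\"arvinen and Radeleczki \cite{JR16,JR18}. Characteristic identities go back
to Jankov (see \cite{Ja68}). Both parts of Theorem \ref{A3} have counterparts in
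modal logic. For the first, Shapirovsky \cite{Sh22} showed that loops do not
affect local tabularity. For the second, see Byrd \cite{By78}, Makinson
\cite{Ma81} and \cite[Section 3.1]{Sh22}, where the complement of the path used
below appears.

Section \ref{SB} lists the textbook facts on which we rely. Section \ref{SC}
characterises the simple algebras of $\M_n$ and attaches an algebra to a graph.
Theorem \ref{A3} is proved in Section \ref{SD}. The subvarieties of $\M_1$ are
determined in Section \ref{SE}, and those of $\K_2$ are counted in
Section \ref{SF}.

\section{Preliminaries}\label{SB}

Our general references are \cite{BD74} and \cite{BS81}. Simple and subdirectly
irreducible algebras are understood to be non-trivial. The variety generated by
a class $\mathcal K$ is $\mathbf V(\mathcal K)$, and $\Pow(V)$ is the Boolean
algebra of subsets of $V$. Four classical results are used.

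\medskip
\noindent\emph{Birkhoff.} Every variety is generated by its finitely generated
subdirectly irreducible members.

\medskip
\noindent\emph{Mal'cev} \cite[Section 14, Theorem 3]{Ma73}. Let $\mathcal K$ be
a class of algebras of a finite signature. If, for each $k<\omega$, there is a
finite bound on the sizes of the $k$-generated subalgebras of members of
$\mathcal K$, then $\mathbf V(\mathcal K)$ is locally finite.

\medskip
\noindent\emph{Stone.} A non-trivial Boolean algebra $B$ embeds in $\Pow(V)$,
where $V\neq\emptyset$ is its set of ultrafilters. The embedding sends atoms to
singletons, and it is onto if $B$ is finite.

\medskip
\noindent\emph{Glivenko.} In a pseudocomplemented distributive lattice $L$, the
\emph{skeleton} $B(L)=\{a^*\colon a\in L\}$ is a Boolean algebra. It has the
meet and bounds of $L$, complement $^*$, and join $y\sqcup z=(y^*\wedge z^*)^*$.
For $a,b\in L$ we have $a\leq a^{**}$, $a^{***}=a^*$ and
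\begin{equation}\label{eq:gliv}
(a\vee b)^*=a^*\wedge b^*,\qquad (a\wedge b)^*=a^*\sqcup b^*.
\end{equation}

For a $pm$-algebra $L$ and $z\in B(L)$, put
\[ z^\sharp=z^{*\prime*}\in B(L). \]
This operation reverses order, and $0^\sharp=1$, $1^\sharp=0$. The Boolean
operations and $^\sharp$ are given by terms, so an embedding of $pm$-algebras
restricts to a Boolean embedding of skeletons that preserves $^\sharp$.

\section{Regularity, range and graphs}\label{SC}

The first two lemmas are essentially known \cite{Va72,Ka73,Sa86}. Their proofs
are short, and we include them. Let
\[ e(x,y)=\bigl((x\wedge y^*)\vee(x^*\wedge y)\vee
(x'\wedge y^{\prime*})\vee(x^{\prime*}\wedge y')\bigr)'. \]

\begin{Lemma}\label{C1}
For elements $a,b$ of a regular $pm$-algebra, the following are equivalent:
{\rm (1)} $a=b$; {\rm (2)} $e(a,b)=1$; {\rm (3)} $a^*=b^*$ and
$a^{\prime*}=b^{\prime*}$.
\end{Lemma}

\begin{proof}
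The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from the definition
of $^*$. Assume (3). Then $a^+=b^+$, and regularity gives
\[ a\wedge b^+=a\wedge a^+\leq a\wedge(b\vee b^*)=a\wedge(b\vee a^*)\leq b. \]
Since $b\vee b^+=(b'\wedge b^{\prime*})'=1$, we get
$a=(a\wedge b)\vee(a\wedge b^+)\leq b$. By symmetry, $a=b$.
\end{proof}

\begin{Lemma}\label{C2}
For a non-trivial regular $pm$-algebra $L$ and $n<\omega$, the following are
equivalent:

{\rm (1)} $L$ is a subdirectly irreducible member of $\M_n$;

{\rm (2)} $d_n(a)=0$ for every $a\neq1$;

{\rm (3)} $L$ is a simple member of $\M_n$.
\end{Lemma}

\begin{proof}
Since $a^{\prime*}=1$ exactly when $a=1$, also $d_n(a)=1$ exactly when $a=1$.

(1)$\Rightarrow$(2). Let $a\neq1$ and $c=d_n(a)$. Then $c\neq1$ and
$c=c^{\prime*}$, so $c\wedge c'=0$ and $c\vee c'=1$. The kernel $\theta_c$ of the
lattice homomorphism $x\mapsto x\wedge c$ is a congruence of $L$, because
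\[ x^*\wedge c=(x\wedge c)^*\wedge c\quad\text{and}\quad
x'\wedge c=(x\wedge c)'\wedge c. \]
The same holds for $\theta_{c'}$, and $\theta_c\cap\theta_{c'}$ is equality since
$c\vee c'=1$. Now $\theta_c$ identifies the distinct elements $c$ and $1$, so
$\theta_{c'}$ is equality. Hence $c'=1$, that is, $c=0$.

(2)$\Rightarrow$(3). The only values of $d_n$ are $0$ and $1$. Both are fixed by
$x\mapsto x^{\prime*}$, so $L\in\M_n$. A congruence identifying distinct elements
$a,b$ identifies $d_n(e(a,b))=0$ with $d_n(e(a,a))=1$, and so is universal.

(3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{Lemma}\label{C3}
Let $\mathcal K$ be a class of simple members of $\M_n$. Every finite simple
algebra $L\in\mathbf V(\mathcal K)$ embeds in a member of $\mathcal K$.
\end{Lemma}

\begin{proof}
Take a variable $x_a$ for each $a\in L$. Let $t$ be the meet of the finitely
many terms
\[ e\bigl(f(x_{a_1},\dots,x_{a_r}),\,x_{f(a_1,\dots,a_r)}\bigr), \]
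where $f$ is a basic operation (constants included) and $a_1,\dots,a_r\in L$. By
Lemma \ref{C1}, an assignment $x_a\mapsto\varphi(a)$ in a regular $pm$-algebra
gives $t$ the value $1$ exactly when $\varphi$ is a homomorphism. Thus
$d_n(t)\approx0$ fails in $L$, and therefore fails in some $C\in\mathcal K$. By
Lemma \ref{C2}, $t$ takes the value $1$ in $C$. The resulting homomorphism
$L\to C$ separates $0$ from $1$, so it is injective.
\end{proof}

In this paper a \emph{graph} $G$ is a non-empty set $V$ with a symmetric
adjacency relation, loops allowed, in which no vertex is adjacent to every
vertex (itself included). For $Z\subseteq V$, let $Z^c=V\setminus Z$ and let
$Z^\perp$ be the set of vertices adjacent to all members of $Z$. Thus
$\emptyset^\perp=V$ and $V^\perp=\emptyset$.

Let $A(G)$ be the set of pairs $(X,Y)$ of subsets of $V$ with
$X\subseteq Y^\perp$, or equivalently $Y\subseteq X^\perp$. It contains
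$0=(\emptyset,V)$, $1=(V,\emptyset)$ and $o=(\emptyset,\emptyset)$, and it is
closed under the operations
\begin{align*}
(X,Y)\wedge(X_1,Y_1)&=(X\cap X_1,\,Y\cup Y_1), & (X,Y)'&=(Y,X),\\
(X,Y)\vee(X_1,Y_1)&=(X\cup X_1,\,Y\cap Y_1), & (X,Y)^*&=((Y^c)^\perp,\,Y^c).
\end{align*}
Since $V^\perp=\emptyset$, an element $(X,Y)$ equals $0$ as soon as $Y=V$, and
equals $1$ as soon as $X=V$. We call $G$ a \emph{loop graph} if it has no edges
other than loops.

\begin{Lemma}\label{C4}
Let $G$ be a graph.

{\rm (1)} $A(G)$ is a regular $pm$-algebra. It is Kleene if and only if $G$ has
no loops.

{\rm (2)} If $G$ is a loop graph, then every subalgebra of $A(G)$ is a simple
member of $\M_1$.

{\rm (3)} If $G$ has no loops and at least five vertices, each with at most two
neighbours, then $A(G)$ is a simple member of $\K_2$.
\end{Lemma}

\begin{proof}
(1) $A(G)$ is a bounded sublattice of the product of $\Pow(V)$ with its dual,
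and $'$ is an order-reversing involution. We have $(X,Y)\wedge(X_1,Y_1)=0$
exactly when $Y_1\supseteq Y^c$. This forces $X_1\subseteq(Y^c)^\perp$, and so is
equivalent to $(X_1,Y_1)\leq(X,Y)^*$. Hence $A(G)$ is a $pm$-algebra.

Every element $b\vee b^*$ has empty second coordinate, so it lies above $o=o'$.
Therefore $a\wedge a^+=(a'\vee a^{\prime*})'\leq o\leq b\vee b^*$, which is
regularity. If there are no loops, the two coordinates of each element are
disjoint, and $a\wedge a'\leq o\leq b\vee b'$. If $v$ is looped, then $o$ and
$(\{v\},\{v\})$ are distinct fixed points of $'$, which the Kleene inequality
forbids.

(2), (3) Let $a=(X,Y)\neq1$ and choose $v\in X^c$. The first coordinate of
$d_0(a)$ is $U=X\cap(X^c)^\perp$, which consists of neighbours of $v$ other than
$v$. Moreover
\[ d_1(a)=((U^c)^\perp,\,U^c). \]
In (2), $U=\emptyset$ and so $d_1(a)=0$. In (3), $|U|\leq2$, so $U^c$ has at least
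three elements and no common neighbour. Thus $d_2(a)=(U^c,\emptyset)^*=0$. Now
apply Lemma \ref{C2}.
\end{proof}

The map $\iota(Z)=((Z^c)^\perp,Z^c)$ is an order isomorphism, and hence a Boolean
isomorphism, from $\Pow(V)$ onto the skeleton of $A(G)$. Since $(X,Y)^*=\iota(Y)$,
\begin{equation}\label{eq:iota}
\iota(Z)^\sharp=(Z^\perp,Z)^{\prime*}=\iota(Z^\perp).
\end{equation}
So the skeleton of $A(G)$ with $^\sharp$ is a copy of $\Pow(V)$ with $^\perp$.
The next lemma reduces embedding questions to skeletons.

\begin{Lemma}\label{C5}
A regular $pm$-algebra $L$ embeds in $A(G)$ if and only if there is a Boolean
embedding $h\colon B(L)\to\Pow(V)$ with $h(z^\sharp)=h(z)^\perp$ for all $z$.
Given such an $h$, an embedding is
\[ \eta(a)=\bigl(h(a^{\prime*}),\,h(a^*)\bigr). \]
\end{Lemma}

\begin{proof}
Given an embedding, restrict it to $B(L)$ and compose with $\iota^{-1}$.

Conversely, let $h$ be given. From $a\leq a^{**}$ we get
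$a^{\prime*}\leq(a^*)^\sharp$, so $\eta(a)\in A(G)$. The map $\eta$ plainly
preserves $'$, $0$ and $1$. It preserves $\wedge$ and $\vee$ by \eqref{eq:gliv}.
It preserves $^*$ because $a^{*\prime*}=(a^{**})^\sharp$ and $h(a^{**})=h(a^*)^c$.
It is injective by Lemma \ref{C1}.
\end{proof}

\section{Simple algebras and local finiteness}\label{SD}

Call $\{v\}$ a \emph{looped singleton} if there is a loop at $v$. In a loop graph
we have, for $Z\neq\emptyset$,
\begin{equation}\label{eq:loop}
Z^\perp=\begin{cases}Z&\text{if $Z$ is a looped singleton,}\\
\emptyset&\text{otherwise.}\end{cases}
\end{equation}
The main step is to see that $^\sharp$ behaves in the same way in any simple
algebra of range $1$.

\begin{Theorem}\label{D1}
Every simple $L\in\M_1$ embeds in $A(G)$ for some loop graph $G$. If $L$ is
finite, we may arrange that $G$ is finite and that the image contains
$(Z^\perp,Z)$ for every $Z\subseteq V$.
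\end{Theorem}

\begin{proof}
Let $0\neq z\in B(L)$. By Lemma \ref{C2},
\[ 0=d_1(z')=(z\vee z^{*\prime})^*=z^*\wedge z^\sharp, \]
that is, $z^\sharp\leq z$. If $z$ is an atom of $B(L)$, then $z^\sharp$ is $0$ or
$z$. Otherwise there are disjoint non-zero $y_1,y_2\leq z$ in $B(L)$, and
\[ z^\sharp\leq y_1^\sharp\wedge y_2^\sharp\leq y_1\wedge y_2=0. \]

Let $h\colon B(L)\to\Pow(V)$ be Stone's embedding. Put a loop at $v$ when
$\{v\}=h(z)$ for an atom $z$ with $z^\sharp=z$, and take no other edges. By
\eqref{eq:loop} and $0^\sharp=1$, we have $h(z^\sharp)=h(z)^\perp$ for every
$z\in B(L)$. In particular $V^\perp=h(1^\sharp)=\emptyset$, so we have defined a
loop graph, and Lemma \ref{C5} applies. For the last assertion, note that
$\eta(z^*)=(h(z)^\perp,h(z))$ for $z\in B(L)$, and that $h$ is onto when $L$ is
finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A3}]
(1) Take $k$ elements of $A(G)$, where $G$ is a loop graph. Their $2k$
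coordinates generate a Boolean subalgebra $F$ of $\Pow(V)$ with at most $2^{4^k}$
members. Since $Z^\perp\in\{\emptyset,Z,V\}$ for every $Z$, the set
$A(G)\cap(F\times F)$ is a subalgebra. It contains the given elements, and its
size is bounded in terms of $k$. By Lemmas \ref{C2} and \ref{C4} and Theorem
\ref{D1}, these algebras $A(G)$ generate $\M_1$, so Mal'cev's criterion applies.

(2) Let $G$ be the path on $\omega$, with $i$ adjacent to $j$ when $|i-j|=1$. By
Lemma \ref{C4}, $A(G)\in\K_2$. Let $C$ be the subalgebra generated by
$\iota(\{0\})$. By \eqref{eq:iota}, the sets $Z$ with $\iota(Z)\in C$ form a
Boolean algebra closed under $^\perp$. It contains every singleton, since
\[ \{1\}=\{0\}^\perp\quad\text{and}\quad
\{i+1\}=\{i\}^\perp\setminus\{i-1\}\quad(i\geq1). \]
So $C$ is an infinite one-generated member of $\K_2$, and
$\K_2\subseteq\K_n\subseteq\M_n$ for $n\geq2$.
\end{proof}

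We now list the finite simple algebras of $\M_1$. For $1\leq n<\omega$ and
$0\leq m\leq n$ with $(m,n)\neq(1,1)$, let $A(m,n)$ be the algebra of the loop
graph with $n$ vertices, $m$ of them looped. (A single looped vertex is not a
graph in our sense.) Let $\two$ be the two-element $pm$-algebra, and let
\[ D=\{0,\ (\{u\},\{u\}),\ (\{v\},\{v\}),\ 1\}, \]
a subalgebra of $A(2,2)$, where $u,v$ are the two vertices. Let $\mathcal S$
consist of $\two$, $D$ and all the $A(m,n)$. In \cite{ASV}, the algebras $\two$,
$D$, $A(0,1)$, $A(2,2)$, $A(1,2)$, $A(0,2)$ are called $L_0,\dots,L_5$, and
$A(m,n)$ is called $L_6(m,n)$ for $n\geq3$.

\begin{Theorem}\label{D2}
Up to isomorphism, the finite simple members of $\M_1$ are the members of
$\mathcal S$.
\end{Theorem}

\begin{proof}
The members of $\mathcal S$ are simple and lie in $\M_1$ by Lemma \ref{C4}.
Conversely, by Theorem \ref{D1} it suffices to consider a finite loop graph $G$
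and a subalgebra $L$ of $A(G)$ containing all pairs $(Z^\perp,Z)$, and hence all
pairs $(Z,Z^\perp)$.

Suppose that $(Z,\emptyset)\in L$ for some $Z\neq V$. As
$(Z^c)^\perp\subseteq Z^c$, the algebra $L$ contains
\[ (Z^c,(Z^c)^\perp)\vee(Z,\emptyset)'=(Z^c,\emptyset)
\quad\text{and}\quad (Z,\emptyset)\wedge(Z^c,\emptyset)=o. \]
Every $(X,Y)\in A(G)$ equals $(X,X^\perp)\vee((Y^\perp,Y)\wedge o)$, so $L=A(G)$.

Otherwise, each element of $L\setminus\{0,1\}$ has both coordinates non-empty.
By \eqref{eq:loop} it is $(\{v\},\{v\})$ for a looped vertex $v$. Applying this to
the pairs $(Z,Z^\perp)$, we see that every non-empty proper subset of $V$ is a
looped singleton. So either $G$ is one unlooped vertex and $L\cong\two$, or $G$
consists of two looped vertices and $L=D$.
\end{proof}

\section{Subvarieties of $\K_1$ and $\M_1$}\label{SE}

We first determine the embeddings between members of $\mathcal S$. For $n,q\geq3$,
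part (1) below is the criterion of \cite[Theorem 5.6]{ASV}.

\begin{Theorem}\label{E1}
{\rm (1)} $A(p,q)$ embeds in $A(m,n)$ if and only if either $p=q=m=n$, or
\[ p\leq m\quad\text{and}\quad p<q\leq p+\lfloor(m-p)/2\rfloor+n-m. \]

{\rm (2)} $\two$ embeds in every member of $\mathcal S$, and $D$ embeds only in
$D$ and $A(2,2)$. No $A(p,q)$ embeds in $\two$ or $D$.
\end{Theorem}

\begin{proof}
(1) Let $W$ and $V$ be the vertex sets, with $|W|=q$ and $|V|=n$. By
\eqref{eq:iota} and Lemma \ref{C5}, we need a Boolean embedding
$h\colon\Pow(W)\to\Pow(V)$ that commutes with $^\perp$. A Boolean embedding
amounts to a partition of $V$ into $q$ non-empty blocks $h(\{w\})$, $w\in W$. By
\eqref{eq:loop}, it commutes with $^\perp$ exactly when the blocks that are
looped singletons are those indexed by the looped vertices of $W$. So the
question is whether $V$ has a partition into $q$ blocks of which exactly $p$ are
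looped singletons.

This requires $p\leq m$. After $p$ looped singletons are removed, $m-p$ looped and
$n-m$ unlooped vertices remain. They must be divided into $q-p$ blocks, each
containing an unlooped vertex or two looped ones. If $q=p$, this is possible
exactly when nothing remains, that is, when $p=m=n$. If $q>p$, it is clearly
necessary that $q-p\leq n-m+\lfloor(m-p)/2\rfloor$. This is also sufficient:
choose $q-p$ disjoint sets, each consisting of one unlooped vertex or two looped
ones, and add all unused vertices to one of them.

(2) The claim about $\two$ is clear. In $D$, two fixed points of $'$ have join
$1$. In $A(m,n)$ the fixed points are $o$ and the pairs $(\{v\},\{v\})$ with $v$
looped, and two of these have join $1$ only if $m=n=2$. Finally, $o\neq1$ and
$o^*=0$ in $A(p,q)$, whereas $\two$ and $D$ have no such element.
\end{proof}

Since an embedding in (1) forces $p\leq m$ and $q\leq n$, embeddability is a
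partial order on $\mathcal S$.

\begin{Theorem}\label{E2}
The map $\mathbf U\mapsto\mathbf U\cap\mathcal S$ is an isomorphism from
$L_V(\M_1)$ onto the lattice of decreasing subsets of $\mathcal S$.
\end{Theorem}

\begin{proof}
The set $\mathbf U\cap\mathcal S$ is decreasing. It generates $\mathbf U$, by
Birkhoff's theorem, local finiteness, Lemma \ref{C2} and Theorem \ref{D2}. If
$\mathcal K\subseteq\mathcal S$ is decreasing, then
$\mathbf V(\mathcal K)\cap\mathcal S=\mathcal K$ by Lemma \ref{C3}. So the
order-preserving maps $\mathbf U\mapsto\mathbf U\cap\mathcal S$ and
$\mathcal K\mapsto\mathbf V(\mathcal K)$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2} and of Theorem \ref{A1}(1), (2)]
In $\two$, $D$ and $A(0,1)$, each $a\neq1$ is $0$ or is fixed by $'$, so
$d_0(a)=0$. In $A(m,n)$ with $n\geq2$, the element $a=(\{v\},\emptyset)$ is not
$1$, and $d_0(a)\neq0$ since its second coordinate is $\{v\}^c$. By Lemma
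\ref{C2},
\[ \M_0\cap\mathcal S=\{\two,\ D,\ A(0,1)\}. \]
Here $D$ and $A(0,1)$ are incomparable and lie above $\two$, so
$L_V(\M_0)\cong\mathbf 1\oplus(\two\times\two)$.

The algebra $D$ is not Kleene, having two fixed points of $'$. By Lemma \ref{C4}
and Theorem \ref{E1}, $\K_1\cap\mathcal S$ is therefore the chain
\[ \two<A(0,1)<A(0,2)<\cdots, \]
and $\K_0\cap\mathcal S$ consists of its first two members. Their decreasing
subsets form chains of types $\omega+1$ and $3$, respectively.

Finally, the algebras $A(n,n)$, $n\geq2$, form an infinite antichain in the
countable set $\mathcal S$. So $\mathcal S$ has exactly $2^\omega$ decreasing
subsets.
\end{proof}

Explicit generators for the subvarieties are now easy to give. For $r\leq\omega$,
let $\mathbf W_r$ be generated by the algebras $A(p,q)$ with $p<q$ and $p<r$. Thus
$\mathbf W_0$ is trivial and $\mathbf W_1=\K_1$.

\begin{Corollary}\label{E3}
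Every subvariety $\mathbf U$ of $\M_1$ either equals
$\mathbf W_r\vee\mathbf V(\mathcal F)$ for some $r\leq\omega$ and finite
$\mathcal F\subseteq\mathcal S$, or is generated by infinitely many of the
algebras $A(n,n)$, possibly together with $D$.
\end{Corollary}

\begin{proof}
The upper bound for $q$ in Theorem \ref{E1}(1) is at least $\lfloor n/2\rfloor$.
So, for $p<q$, the algebra $A(p,q)$ embeds in all but finitely many of the
$A(m,n)$ with $m\geq p$. Hence, if $\mathbf U$ contains infinitely many $A(n,n)$,
every member of $\mathbf U\cap\mathcal S$ other than $D$ embeds in one of them.

Suppose it contains only finitely many. The $p$ for which $\mathbf U$ contains
infinitely many $A(m,n)$ with $m\geq p$ form an initial segment $\{p\colon p<r\}$
of $\omega$. Then $\mathbf W_r\subseteq\mathbf U$, and all but finitely many
members of $\mathbf U\cap\mathcal S$ are among the generators of $\mathbf W_r$.
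\end{proof}

This is a compact form of the list in \cite[Theorem 5.8]{ASV}, where the six
algebras $L_0,\dots,L_5$ are displayed separately.

\section{Subvarieties of $\K_2$}\label{SF}

Because Lemma \ref{C3} does not assume local finiteness, it remains only to find
an infinite antichain of finite simple algebras in $\K_2$. We use the algebras of
\cite[Example 6.1]{ASV}.

\begin{proof}[Proof of Theorem \ref{A1}(3)]
For $n\geq3$, let $H_n$ be the loopless graph consisting of $n$ disjoint edges on
$2n$ vertices. By Lemma \ref{C4}, $A(H_n)$ is a finite simple member of $\K_2$.

Suppose that $A(H_k)$ embeds in $A(H_n)$. By \eqref{eq:iota} and Lemma \ref{C5},
there is a Boolean embedding $h$ of the power sets that commutes with $^\perp$.
For each vertex $w$ of $H_k$,
\[ h(\{w\})^\perp=h(\{w\}^\perp)\neq\emptyset. \]
Distinct vertices of $H_n$ have no common neighbour, so each $h(\{w\})$ is a
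singleton. These $2k$ sets partition the vertices of $H_n$, and hence $k=n$.

By Lemma \ref{C3}, for $I\subseteq\{3,4,\dots\}$ and $k\geq3$, the variety
generated by $\{A(H_n)\colon n\in I\}$ contains $A(H_k)$ exactly when $k\in I$.
This gives $2^\omega$ subvarieties of $\K_2$. There are no more than that, since
there are only countably many identities.
\end{proof}

\end{document}
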